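\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}

\title{Derivatives of Sigma Functions on\\ Differences of Abel-Jacobi Images}
\author{Claude}
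\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We restrict the derivatives of the sigma function of an arbitrary compact Riemann surface to a translate of $W_k-W_l$, and determine which of them vanish and which are multiplicative. We prove that they exhaust the functions with their type of monodromy if and only if a certain Brill-Noether locus has the expected dimension. On a non-hyperelliptic surface, the product of the prime form with arbitrary sections of $L$ and $KL^{-1}$, $\deg L=g-1$, is shown to be a derivative of order at most $h^0(L)$. Both the bound and the hypothesis are sharp. The addition formulae of Nakayashiki and Yori are extended to differences.
\end{abstract}

\section{Introduction}

If the theta function of a compact Riemann surface $X$ of genus $g$ is evaluated at a sum or a difference of Abel-Jacobi images, one gets a multiplicative function of the points: along a cycle it changes by an exponential factor. This function is often identically zero, and one then looks for a derivative to take its place. Such derivatives were given by \^Onishi \cite{O} for hyperelliptic curves and by Matsutani and Previato \cite{MP} for cyclic covers of the line.

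Nakayashiki and Yori \cite{NY} treated the sigma function of any $(n,s)$ curve. They found the least weight of a derivative which does not vanish at $p_1+\cdots+p_k$, and evaluated two derivatives of that weight. They also showed that the first non-vanishing $u_1$-derivative at $p-q$ is a multiple of the prime function $\tE(p,q)$, a normalization of the prime form (see also \cite{GMO}). Addition formulae follow from these two results. They were carried over to telescopic curves in \cite{AN}, and versions with one unrestricted argument are given in \cite{H}. The expansions at $p_1+\cdots+p_k$ were extended to all Riemann surfaces and to translates in \cite{N2}.

These works evaluate particular derivatives. Our purpose is to describe all derivatives at once, and to answer the converse question of which functions are derivatives. We do this for every $X$, every $e\in\C^g$ and all $k,l\geq0$ with $k+l\geq1$, at the point
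\begin{equation}
u=e+p_1+\cdots+p_k-q_1-\cdots-q_l. \label{u}
\end{equation}
The cases of \cite{NY} are $e=0$ with $l=0$ or $k=l=1$.

For a polynomial $P$ in $g$ variables let $\rho(P)$ be the function $(P(\partial)\sigma)(u)$ of the $p_s$ and $q_t$. For a period $\gamma$ we have $\sigma(u+\gamma)=\chi_\gamma(u)\sigma(u)$, where $\chi_\gamma(u)=\chi_\gamma(0)\exp(\eta(\gamma)\cdot u)$. Hence, along a cycle with period $\gamma$, the function $\rho(P)$ becomes
\[
\chi_\gamma(u)\times\bigl(\hbox{a polynomial in }\eta(\gamma)\bigr).
\]
Let $\cA_n$ be the space of all holomorphic functions, symmetric in the $p_s$ and in the $q_t$, which behave in this way with a polynomial of degree at most $n$. Put $\cA=\bigcup_n\cA_n$. The multiplicative functions form $\cA_0$.

The vector $e$ determines a line bundle $L$ of degree $d=g-1-k+l$. It is classical that $\rho(1)=0$ exactly when $L$ lies on the Brill-Noether locus $W^l_d=\{h^0\geq l+1\}$. Assume this, and let $\cI$ be the ideal of the scheme $W^l_d$ at $L$. Our main result (Theorem \ref{th-main}) asserts that
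\begin{align}
\rho(P)=0&\iff (P(\partial)f)(L)=0\ \hbox{ for all }f\in\cI, \label{i1}\\
{\rm Im}\,\rho=\cA&\iff \dim_LW^l_d=g-(k+1)(l+1). \label{i2}
\end{align}
Moreover the number of independent multiplicative derivatives is the minimal number of generators of $\cI$. When the dimension in (\ref{i2}) is too large, the codimension in $\cA_n$ of the subspace of derivatives grows as a polynomial in $n$ of degree $\dim_LW^l_d$. Brill-Noether general curves and Petri general curves can thus be recognized from the derivatives of their theta functions (Corollary \ref{cor-gen}).

At $p-q$ we obtain the exact order of the derivatives. Here $\deg L=g-1$, and $\cA_0$ is spanned by the products of the prime form $E$ with sections $\phi$ of $KL^{-1}$ and $\psi$ of $L$, where $K$ is the canonical bundle. If $X$ is not hyperelliptic, then for every $\phi$ and $\psi$ there is a $P$ such that
\begin{equation}
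E(p,q)\,\phi(p)\,\psi(q)=(P(\partial)\sigma)(e+p-q),\qquad \deg P\leq h^0(L). \label{i3}
\end{equation}
Theorem \ref{th-prime} tells exactly when the order $h^0(L)-1$ is enough. On a hyperelliptic curve with $h^0(L)\geq2$, some of these products are not derivatives of any order. The formula of \cite{NY} for the prime function corresponds to one pair $(\phi,\psi)$. The other pairs give inversion formulae on the surface $X-X$. For the $(3,5)$ curve, for instance,
\begin{equation}
\frac{\partial_{u_2}^2\sigma(p-q)}{\partial_{u_1}\sigma(p-q)}=x(q)-x(p). \label{i4}
\end{equation}

The proof rests on Fay's determinant formula \cite{F1}. We show that the residues of a multiplicative function, with values in any module of finite length, satisfy precisely the Laplace relations among the minors of a matrix defining $W^l_d$. For $l=0$ this can be viewed as a local analytic form of a result of Pareschi and Popa \cite[\S5, \S8.1]{PP}, who relate the Fourier-Mukai transform of the theta bundle on $W_k$ to the ideal sheaf of $W_{g-1-k}$; see also Polishchuk \cite{Po}. In that case the dimension is always the expected one. The new content of (\ref{i1}) and (\ref{i2}) lies in the range $k,l\geq1$, where $W^l_d$ may be non-reduced or too large. The bound in (\ref{i3}) needs a further computation, in which a sum of residues turns out to be a Clifford index.

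The plan of the paper is the following. Section 2 contains the algebra of minors. In section 3 we describe multiplicative functions with values in a module, and in section 4 we deduce the main theorem. Section 5 is devoted to the prime form. In section 6 we evaluate the derivatives of least weight and obtain the addition formulae.

\section{Minors}

Fix integers $k,l,m\geq0$ and put
\[
a=l+m,\qquad b=k+m,\qquad c=(k+1)(l+1).
\]
Let $Z=(Z_{ij})$ be a $b\times a$ matrix of indeterminates and $S=\C[Z]$. For a $b\times a$ matrix $M$ we write $\cI(M)$ for the ideal generated by its $m\times m$ minors. It is the unit ideal if $m=0$.

For sequences $\bi=(i_1,\dots,i_k)$ in $\{1,\dots,b\}$ and $\bj=(j_1,\dots,j_l)$ in $\{1,\dots,a\}$, border $Z$ by $k$ columns and $l$ rows and set
\[
\Delta(\bi;\bj)=\det\begin{pmatrix}Z&(\delta_{i,i_s})\\ (\delta_{j_t,j})&0\end{pmatrix}.
\]
This is alternating in $\bi$ and in $\bj$. If there is no repetition it is, up to sign, the $m$-minor complementary to the rows $\bi$ and the columns $\bj$. We use $\bi'$, $\bj'$ for sequences of lengths $k-1$, $l-1$. The family $h=\Delta$ satisfies the Laplace relations
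\begin{align}
&\sum_{\mu}Z_{\mu j}\,h(\bi',\mu;\bj)=0,&& j\notin\bj, \label{R1}\\
&\sum_{\mu}Z_{i\mu}\,h(\bi;\bj',\mu)=0,&& i\notin\bi, \label{R2}\\
&\sum_{\mu}Z_{\mu j}\,h(\bi',\mu;\bj',j)=\sum_{\mu}Z_{i\mu}\,h(\bi',i;\bj',\mu),&& i\notin\bi',\ j\notin\bj'. \label{R3}
\end{align}
The first two are expansions of a determinant with a repeated column or row. The two sides of the third are a column expansion and a row expansion of the $(m+1)$-minor $-\Delta(\bi';\bj')$. Relations involving $\bi'$ are absent if $k=0$, and those involving $\bj'$ are absent if $l=0$.

We use the following known results.

\begin{prop}\label{p-known}
(i) {\rm \cite{La,Ku}} The Laplace relations generate all $S$-linear relations among the $m$-minors of $Z$. Equivalently, for an $S$-module $N$, the elements of $\Hom_S(\cI(Z),N)$ correspond bijectively to the alternating families $h(\bi;\bj)\in N$ satisfying (\ref{R1})--(\ref{R3}).

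\noindent
(ii) {\rm \cite{HE}} For $m\geq1$ the ring $S/\cI(Z)$ is a Cohen-Macaulay domain of dimension $ab-c$.
\end{prop}

Let $R=\C\{v_1,\dots,v_g\}$ be the ring of convergent power series and $\fm$ its maximal ideal. A $b\times a$ matrix $M$ over $R$ makes $R$ an $S$-algebra by $Z\mapsto M$. We put $Q=\cI(Z)\otimes_SR$ and define $T$ by the exact sequence
\begin{equation}
0\longrightarrow T\longrightarrow Q\stackrel{\varpi}{\longrightarrow}\cI(M)\longrightarrow0. \label{TQ}
\end{equation}
Thus $T=0$ means that the Laplace relations generate all relations among the $m$-minors of $M$. In the rest of this section we assume $m\geq1$ and $M(0)=0$. The next statement is obtained by the usual argument of generic perfection (cf.\ \cite[\S3]{BV}).

\begin{prop}\label{p-supp}
Each component of the zero set of $\cI(M)$ has codimension at most $c$. The support of $T$ is the union of the components of codimension less than $c$.
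\end{prop}

\pf The Koszul complex of the $ab$ elements $Z_{ij}-M_{ij}$ of $R[Z]$ is a resolution of $R$ by free $S$-modules. Hence $T={\rm Tor}_1^S(S/\cI(Z),R)$ is the first Koszul homology of these elements on $B=R\otimes_\C S/\cI(Z)$. It is a module over $B/(Z-M)=R/\cI(M)$.

Let $\fp\supset\cI(M)$ be a prime of $R$ and ${\mathfrak P}$ its inverse image in $B$. The ring $B$ is flat over $R$, and ${\mathfrak P}$ is a closed point of the fibre over $\fp$. By Proposition \ref{p-known} (ii), $B_{\mathfrak P}$ is Cohen-Macaulay of dimension $\hgt\fp+ab-c$. Therefore
\[
\dim\,(R/\cI(M))_\fp\geq\hgt\fp-c,
\]
with equality if and only if the $Z_{ij}-M_{ij}$ form a regular sequence in $B_{\mathfrak P}$. The latter is equivalent to $T_\fp=0$. The inequality for minimal $\fp$ is the first assertion. Equality holds exactly when all minimal primes of $\cI(M)$ contained in $\fp$ have height $c$, which gives the second. \qed

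We write $M=M^{(1)}+M^{(2)}+\cdots$ for the expansion into homogeneous parts.

\begin{prop}\label{p-order}
The equality $\varpi^{-1}(\fm^{m+n})=\fm^nQ$ holds for all $n\geq0$ if and only if $\cI(M^{(1)})$ has height $c$.
\end{prop}

\pf Suppose that the height is $c$. It is enough to show that $x\in\fm^jQ$ and $\varpi(x)\in\fm^{m+j+1}$ imply $x\in\fm^{j+1}Q$. Write $x$ as a combination of the generators $\Delta(\bi;\bj)\otimes1$ with coefficients in $\fm^j$. The parts of degree $j$ of the coefficients form a relation among the minors of $M^{(1)}$. By Proposition \ref{p-supp} for $M^{(1)}$, this is a combination of Laplace relations of $M^{(1)}$ with homogeneous coefficients of degree $j-1$. Subtracting the same combination of Laplace relations of $M$ does not change $x$ and puts all coefficients in $\fm^{j+1}$.

Conversely assume the equalities. Then $T\subset\bigcap\fm^nQ=0$, so $\cI(M)$ has height $c$. An element of $\cI(M)$ of order $m+j$ comes from $\fm^jQ$, and so its initial form lies in $\cI(M^{(1)})$. Thus $\cI(M^{(1)})$ is the ideal of the tangent cone, and it has the same height as $\cI(M)$. \qed

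\section{Multiplicative functions}

Let $X$ be a compact Riemann surface of genus $g\geq1$, $\tX$ its universal covering and $\zeta$ a global coordinate on $\tX$. Fix a point $\infty$ of $X$ with a lift to $\tX$, and a basis $du={}^t(du_1,\dots,du_g)$ of holomorphic one forms, with period lattice $\Lambda$. Linear forms on $\C^g$ are identified with holomorphic one forms. Inside the argument of a function on $\C^g$, a point $p\in\tX$ stands for $\int_\infty^pdu$. We put $\dot p=(du/d\zeta)(p)$. For $u\in\C^g$ let $L_u$ be the line bundle of degree $g-1$ such that $L_u(-(g-1)\infty)$ has the Abel-Jacobi image $u$.

By a sigma function we mean any function
\[
\sigma(u)=\exp\bigl(f_2(u)+f_1(u)\bigr)\,\theta\bigl((2\omega_1)^{-1}u-\delta\bigr),
\]
where $f_2$ is a quadratic form, $f_1$ is affine linear, $2\omega_1$ is the matrix of $\alpha$-periods of $du$, and $\delta$ is Riemann's constant, so that $\sigma(u)=0$ if and only if $h^0(L_u)>0$. The sigma functions of \cite{NY,AN} are of this form. We have
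\[
\sigma(u+\gamma)=\chi_\gamma(u)\sigma(u),\qquad \chi_\gamma(u)=\chi_\gamma(0)\exp(\eta(\gamma)\cdot u),\qquad\gamma\in\Lambda,
\]
with an additive map $\eta:\Lambda\to\C^g$.

Let $E(p,q)$ be the prime form multiplied by $\exp f_2(p-q)$. Using $\sqrt{d\zeta}$ we regard it as a skew symmetric function on $\tX^2$, with $E(p,q)\sim\zeta(p)-\zeta(q)$ near the diagonal. It vanishes, simply, just where $p$ and $q$ have the same image in $X$. For any numbers of points put
\[
\cE(p;q)=\frac{\prod_{s,t}E(p_s,q_t)}{\prod_{s<t}E(p_s,p_t)\prod_{s<t}E(q_t,q_s)}.
\]
If $\sigma(e_0)\neq0$ and $v$ is small, the Szeg\H{o} kernel is
\[
G(p,q)=G_v(p,q)=\frac{\sigma(e_0+v+p-q)}{\sigma(e_0+v)E(p,q)}.
\]
Its factor of automorphy in each of $p,q$ is independent of the other point. These factors define the bundles $KL_{e_0+v}^{-1}$ in $p$ and $L_{e_0+v}$ in $q$. Fay's formula \cite[Corollary 2.19]{F1} reads
\begin{equation}
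\sigma\Bigl(e_0+v+\sum_{s=1}^n(p_s-q_s)\Bigr)=\sigma(e_0+v)\,\cE(p;q)\det\bigl(G(p_s,q_t)\bigr)_{1\leq s,t\leq n}. \label{fay}
\end{equation}
The factors coming from $f_1$ and $f_2$ cancel in this identity.

Now fix $e,k,l$, let $u$ be given by (\ref{u}), and put
\[
L=L_e((l-k)\infty),\qquad d=g-1-k+l,\qquad m=\max(h^0(L)-l,\,0).
\]
Define $a,b,c$ as in section 2. Since $h^1(L)\leq b$, we have $h^1(L(\sum x_i))=0$ and $h^0(L(\sum x_i))=a$ for general points $x_1,\dots,x_b$. For general $y_1,\dots,y_a$ the bundle $L(\sum x_i-\sum y_j)$ then has no section. We fix such points, all distinct, together with lifts to $\tX$, and set
\[
e_0=e+\sum x_i-\sum y_j,\qquad M_{ij}(v)=G_v(y_j,x_i).
\]
The functions $G_v(y_j,\cdot)$ form a basis of the sections of $L_{e_0+v}(\sum y_j)$. This bundle is the translate of $L$ by $v$, twisted by $\sum x_i$, and $M(v)$ is the matrix of restriction to $\sum x_i$. So $M$ presents the first direct image of the family of translates of $L$. By the definition of the Brill-Noether scheme \cite[IV, \S3]{ACGH},
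\[
\cI:=\cI(M)\ \hbox{ is the ideal of $W^l_d$ at $L$.}
\]
Also $\ker M(0)\simeq H^0(L)$, so that $M(0)=0$ if $h^0(L)\geq l$. From now on $Q$ and $T$ refer to this matrix.

We apply (\ref{fay}) to the points $(y,p)$ and $(x,q)$. With
\[
w(p)=\frac{\prod_jE(y_j,p)}{\prod_iE(p,x_i)},\qquad
C=\sigma(e_0+v)\,\cE(y;x)\,\cE(p;q)\,\frac{\prod_tw(q_t)}{\prod_sw(p_s)},
\]
the result is
\begin{equation}
\sigma(u+v)=C\,\Gamma(M),\qquad
\Gamma(Z)=\det\begin{pmatrix}Z&(G(p_s,x_i))\\ (G(y_j,q_t))&(G(p_s,q_t))\end{pmatrix}. \label{border}
\end{equation}
The rows are labeled by $i$ and $t$, the columns by $j$ and $s$.

\begin{defn}
Let $N$ be an $R$-module of finite length. We denote by $\cH(N)$ the space of holomorphic maps $F:\tX^{k+l}\to N$, symmetric in the $p_s$ and in the $q_t$, which are multiplied by $\chi_\gamma(u+v)\in R$ whenever covering transformations of the arguments change $u$ to $u+\gamma$.
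\end{defn}

\begin{theorem}\label{th-H}
There is an isomorphism $\cH(N)\simeq\Hom_R(Q,N)$, natural in $N$. For $P\in N$ it sends the function $\sigma(u+v)P$ to the homomorphism $x\mapsto\varpi(x)P$.
\end{theorem}

We write $\res_{x_i}$ for multiplication by $E(p,x_i)$ followed by evaluation at $p=x_i$, and $\res_{y_j}$ for multiplication by $E(y_j,q)$ followed by evaluation at $q=y_j$.

\begin{lemma}\label{l-pf}
Let $f(p)$ be an $N$-valued meromorphic function which transforms like $G$ in its first argument. Suppose that its poles are simple and lie over the $x_i$. Then $f(p)=\sum_iG(p,x_i)\res_{x_i}f$. In the same way $f(q)=\sum_jG(y_j,q)\res_{y_j}f$ for the second argument and the points $y_j$.
\end{lemma}

\pf The difference of the two sides is holomorphic. If it has values in $\fm^nN$, its components in $\fm^nN/\fm^{n+1}N$ are holomorphic sections of $KL_{e_0}^{-1}$, or of $L_{e_0}$. These bundles have no non-zero section. Induction on $n$ shows that the difference is zero. \qed

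\noindent{\it Proof of Theorem \ref{th-H}.}
We know the divisor of $C$, and (\ref{border}) gives its transformation rule. It follows that $F\mapsto\Phi=C^{-1}F$ is a bijection from $\cH(N)$ to the space of $N$-valued meromorphic functions with the following properties.
\begin{itemize}
\item[(a)] $\Phi$ is alternating in the $p_s$ and in the $q_t$. It transforms like $G$ in its first argument with respect to each $p_s$, and in its second argument with respect to each $q_t$.
\item[(b)] Its poles are at most simple and lie over $p_s=q_t$, $p_s=x_i$, $q_t=y_j$.
\item[(c)] It vanishes along $p_s=y_j$ and $q_t=x_i$.
\end{itemize}
Let $h(\bi;\bj)$ be the iterated residue of $\Phi$ at $p_s=x_{i_s}$, $q_t=y_{j_t}$. It is alternating. For sequences without repetition it equals $F(x_\bi;y_\bj)$ times a unit of $R$. We show that $F\mapsto h$ is a bijection onto $\Hom_S(\cI(Z),N)=\Hom_R(Q,N)$.

\medskip\noindent
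Step 1. We prove (\ref{R1})--(\ref{R3}) with $Z=M$. We may assume that the given sequences have no repetition. Let $w_{\bi,\bj}$ be obtained from $w$ by omitting the factors with $i\in\bi$ or $j\in\bj$.

Take the residues specified by $\bi'$ and $\bj$ in all variables except $p=p_k$. The result is a unit times $w_{\bi',\bj}(p)F(x_{\bi'},p;y_\bj)$, so it vanishes at $y_j$ for $j\notin\bj$. By Lemma \ref{l-pf} it equals $\sum_\mu G(p,x_\mu)h(\bi',\mu;\bj)$. Putting $p=y_j$ we get (\ref{R1}). The proof of (\ref{R2}) is the same.

Suppose that $k,l\geq1$. The restriction $F'$ of $F$ to $p_k=q_l$ is holomorphic and single valued in this common point, hence independent of it. So $F'$ belongs to the space $\cH(N)$ for $(k-1,l-1)$. The residue specified by $\bi',\bj'$ in all variables except $p=p_k$ and $q=q_l$ is
\[
\Psi(p,q)=\varepsilon\,\frac{w_{\bi',\bj'}(p)}{w_{\bi',\bj'}(q)E(p,q)}\,F(x_{\bi'},p;y_{\bj'},q),
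\]
with a unit $\varepsilon$ of $R$. Put $\kappa=\varepsilon F'(x_{\bi'};y_{\bj'})$. Then $\Psi-G\kappa$ has no pole over the diagonal, and Lemma \ref{l-pf}, applied twice, gives
\[
\Psi(p,q)=G(p,q)\kappa+\sum_{\mu,\nu}G(p,x_\mu)G(y_\nu,q)\,h(\bi',\mu;\bj',\nu).
\]
For $j\notin\bj'$ the left hand side vanishes at $p=y_j$. Substitute this value and apply $\res_{y_j}$ in $q$. For $i\notin\bi'$ substitute $q=x_i$ and apply $\res_{x_i}$ in $p$. We obtain
\begin{equation}
\sum_\mu M_{\mu j}h(\bi',\mu;\bj',j)=-\kappa=\sum_\nu M_{i\nu}h(\bi',i;\bj',\nu), \label{kappa}
\end{equation}
which is (\ref{R3}). By Proposition \ref{p-known} (i), $h$ defines a homomorphism.

\medskip\noindent
Step 2. We prove injectivity by induction on $\min(k,l)$, keeping $e$, $a$, $b$ and the points $x_i,y_j$ fixed. Step 1 did not use the relation between $m$ and $h^0(L)$, so it remains valid when $(k,l,m)$ is replaced by $(k-1,l-1,m+1)$.

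Assume $h=0$. If $k,l\geq1$, then (\ref{kappa}) shows that $F'(x_{\bi'};y_{\bj'})=0$ for all sequences without repetition, and $F'=0$ by induction. Thus in all cases $\Phi$ has no pole over $p_s=q_t$. Lemma \ref{l-pf}, applied in every variable, expresses $\Phi$ linearly in the $h(\bi;\bj)$. Hence $\Phi=0$.

\medskip\noindent
Step 3. We prove surjectivity. Given $h\in\Hom_S(\cI(Z),N)$, extend it $R$-linearly to $\cI(Z)\otimes_\C R$. The extension kills $(Z_{ij}-M_{ij})\cI(Z)$. Expansion along the border shows that $\Gamma(Z)$ is a combination of minors of $Z$ of size at least $m$. We may therefore define
\[
\Phi=h(\Gamma(Z)).
\]
Properties (a) and (b) are clear. To check (c), put $p_s=y_j$ and subtract the $j$-th column from the column of $p_s$. The latter then has the entries $M_{ij}-Z_{ij}$ in the first $b$ rows and zeros below. The cofactor of such an entry is a $(b-1)\times a$ submatrix of $Z$ bordered by $k-1$ columns and $l$ rows. It is a combination of minors of size at least $(b-1)-(k-1)=m$. Hence $\Phi$ vanishes at $p_s=y_j$. The same argument with rows applies at $q_t=x_i$.

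The iterated residue of $\Gamma(Z)$ is $\Delta(\bi;\bj)$, so $C\Phi\in\cH(N)$ is mapped to $h$. If $h(x)=\varpi(x)P$, then $C\Phi=C\,\Gamma(M)P=\sigma(u+v)P$. \qed

We also need the first terms of (\ref{border}). Suppose that $h^0(L)\geq l$, so that $a=h^0(L)$, $b=h^1(L)$ and $M(0)=0$. Then
\[
\phi_i(p)=G_0(p,x_i)/w(p),\qquad \psi_j(q)=w(q)G_0(y_j,q)
\]
are holomorphic and represent bases of $H^0(KL^{-1})$ and $H^0(L)$. We always regard sections of these bundles as functions on $\tX$ in this way. Note that $\phi_i(x_\mu)\neq0$ if and only if $\mu=i$, and likewise for $\psi_j(y_\mu)$. Let
\[
\omega_{x,y}(p)=d_p\log\bigl(E(p,x)/E(p,y)\bigr).
\]
It is a one form on $X$ with residues $1$ at $x$ and $-1$ at $y$.

\begin{prop}\label{p-first}
Suppose that $h^0(L)\geq l$.

\noindent
(i) The functions $\cE(p;q)\det(\phi_{i_s}(p_t))\det(\psi_{j_s}(q_t))$, with $\bi$ and $\bj$ increasing, form a basis of $\cH(\C)$.

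\noindent
(ii) $M^{(1)}_{ij}=-\phi_i\psi_j\,d\zeta$. If $\sum\kappa_{ij}\phi_i\psi_j=0$ with constants $\kappa_{ij}$, then, as quadratic differentials,
\begin{equation}
\sum\kappa_{ij}M^{(2)}_{ij}(du)=-\sum\kappa_{ij}\,\phi_i\psi_j\,d\zeta\,\bigl(d\log\phi_i+\omega_{x_i,y_j}\bigr). \label{M2}
\end{equation}

\noindent
(iii) With the non-zero constant $c_0=\sigma(e_0)\cE(y;x)$ we have
\begin{equation}
\sigma(u+v)\equiv c_0\,\cE(p;q)\det\begin{pmatrix}M^{(1)}(v)&(\phi_i(p_s))\\ (\psi_j(q_t))&0\end{pmatrix}\mod\fm^{m+1}. \label{cone}
\end{equation}
For $r_1,\dots,r_m\in\tX$ the derivative in the directions $\dot r_1,\dots,\dot r_m$ is
\begin{equation}
\partial_{\dot r_1}\cdots\partial_{\dot r_m}\sigma(u)=\pm c_0\,\cE(p;q)\,\det\phi(r,p)\,\det\psi(r,q). \label{tang}
\end{equation}
Here $\phi(r,p)$ is the matrix of values of the $\phi_i$ at $r_1,\dots,r_m,p_1,\dots,p_k$, and $\psi(r,q)$ is defined similarly. In particular $m$ is the least order of a derivative which does not vanish identically at (\ref{u}).
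\end{prop}

\pf (i) After division by $C$ these functions satisfy (a)--(c), and their residues form a basis of the space of all alternating families. Apply Step 2.

(ii) Formula (\ref{fay}) for the points $(y_j,p)$, $(x_i,q)$ and $v=0$, together with $G_0(y_j,x_i)=0$, gives
\[
M_{ij}(p-q)=-\frac{w(p)}{w(q)G_0(p,q)}\,\phi_i(p)\psi_j(q)\exp\int_q^p\omega_{x_i,y_j}.
\]
Take $q$ general and put $\epsilon=\zeta(p)-\zeta(q)$. The fraction is $\epsilon+O(\epsilon^2)$ and is independent of $i,j$, while $p-q=\epsilon\dot q+O(\epsilon^2)$. The coefficient of $\epsilon$ gives $M^{(1)}$. After summation with $\kappa_{ij}$ the linear part of $M$ disappears, and the coefficient of $\epsilon^2$ gives (\ref{M2}).

(iii) A term of $\Gamma(M)$ contains at least $m$ entries of $M$, and at least $m+1$ if it contains some $G(p_s,q_t)$. This proves (\ref{cone}). For $v=\sum\epsilon_\mu\dot r_\mu$ the matrix in (\ref{cone}) is the product of the square matrices
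\[
\begin{pmatrix}(\phi_i(r_\mu))&(\phi_i(p_s))&0\\0&0&1_l\end{pmatrix},\qquad
\begin{pmatrix}(-\epsilon_\mu\psi_j(r_\mu))&0\\0&1_k\\(\psi_j(q_t))&0\end{pmatrix},
\]
and (\ref{tang}) follows. \qed

\noindent
{\bf Remark 1} Up to sign $M^{(1)}$ is the matrix of the Petri map $H^0(KL^{-1})\otimes H^0(L)\to H^0(K)$. Formulae of the type (\ref{cone}) and (\ref{tang}) go back to Kempf \cite{Ke} and Fay \cite{F2}.

\section{$\sigma$-function}

From now on $k+l\geq1$. Let $\cD=\C[\xi_1,\dots,\xi_g]$, and let $\cD_n$ be the subspace of polynomials of degree at most $n$. For $P\in\cD$ and $f\in R$ put
\[
\rho(P)=(P(\partial)\sigma)(u),\qquad\langle P,f\rangle=(P(\partial)f)(0).
\]
The following definition imitates that of the depth of a quasi-modular form.

\begin{defn}
Let $F$ be a holomorphic function on $\tX^{k+l}$, symmetric in the $p_s$ and in the $q_t$. We write $F\in\cA_n$ if there is a holomorphic map $\widehat F:\tX^{k+l}\to\cD_n$ such that covering transformations changing $u$ to $u+\gamma$ change $F$ to $\chi_\gamma(u)\widehat F|_{\xi=\eta(\gamma)}$. We put $\cA=\bigcup_n\cA_n$ and call the elements of $\cA_0$ multiplicative.
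\end{defn}

\begin{theorem}\label{th-main}
Let $X$, $e$, $k$, $l$ be arbitrary, and let $\cI\subset R$ be the ideal of $W^l_d$ at $L$.

\noindent
(i) We have
\[
\rho(P)=0\iff\langle P,\cI\rangle=0,\qquad
\rho(P)\in\cA_n\iff\langle P,\fm^{n+1}\cI\rangle=0.
\]
The space of multiplicative derivatives is dual to $\cI/\fm\cI$.

\noindent
(ii) The map $\rho:\cD\to\cA$ is surjective if and only if $L\notin W^l_d$ or
\[
\dim_LW^l_d=g-(k+1)(l+1).
\]
Otherwise the codimension of $\cA_n\cap{\rm Im}\,\rho$ in $\cA_n$ is, for large $n$, a non-zero polynomial in $n$ of degree $\dim_LW^l_d$.

\noindent
(iii) We have $\rho(\cD_{m+n})\subset\cA_n$. Equality holds for all $n\geq0$ if and only if $m=0$ or the $m$-minors of the Petri matrix $M^{(1)}$ define a cone of codimension $(k+1)(l+1)$ in $\C^g$.
\end{theorem}

\begin{lemma}\label{l-dual}
There are isomorphisms $\cA_n\simeq(Q/\fm^{n+1}Q)^*$, compatible with the inclusions in $n$, under which $\rho(P)$ is the linear form $x\mapsto\langle P,\varpi(x)\rangle$.
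\end{lemma}

\pf The vectors $\eta(\gamma)$ span $\C^g$. Indeed, if all of them are orthogonal to $v$, then $\partial_v\sigma$ has the same multipliers as $\sigma$ and is a constant multiple of it. The theta divisor is then invariant under $\C v$, and $v=0$. So the group $\eta(\Lambda)$ is Zariski dense in $\C^g$.

It follows that $\widehat F$ is determined by $F$ and is symmetric. Composing two covering transformations, we see that $\widehat F(\xi)$ is changed to $\chi_\gamma(u)\widehat F(\xi+\eta(\gamma))$. Make $\cD$ an $R$-module by letting $v_i$ act as $\partial/\partial\xi_i$. Then this is multiplication by $\chi_\gamma(u+v)$. Hence $F\mapsto\widehat F$ is an isomorphism $\cA_n\simeq\cH(\cD_n)$, whose inverse is evaluation at $\xi=0$. By Taylor's formula $\rho(P)$ corresponds to $\sigma(u+v)P$.

By Theorem \ref{th-H}, $\cA_n\simeq\Hom_R(Q,\cD_n)$. The pairing $\langle P,f\rangle=(fP)|_{\xi=0}$ identifies the module $\cD_n$ with the dual of $R/\fm^{n+1}$. So evaluation at $\xi=0$ identifies $\Hom_R(Q,\cD_n)$ with $(Q/\fm^{n+1}Q)^*$. The last assertion follows from that of Theorem \ref{th-H}. \qed

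\noindent{\it Proof of Theorem \ref{th-main}.}
The two equivalences in (i) are immediate from Lemma \ref{l-dual}. By the Artin-Rees lemma $\fm^{n+1}\cI\supset\cI\cap\fm^j$ for large $j$. Hence every linear form on $\cI/\fm^{n+1}\cI$ is given by some $P$, and
\[
\cA_n\cap{\rm Im}\,\rho\simeq(\cI/\fm^{n+1}\cI)^*.
\]
The case $n=0$ completes (i).

By (\ref{TQ}) the codimension of this space in $\cA_n$ is the length of $T/(T\cap\fm^{n+1}Q)$. If $T=0$ it vanishes for all $n$. If $T\neq0$, the filtration $T\cap\fm^{n+1}Q$ is $\fm$-stable by the Artin-Rees lemma. The length is then eventually a non-zero polynomial whose degree is the dimension of the support of $T$. If $L\notin W^l_d$, then $m=0$, $Q=R$ and $T=0$. If $L\in W^l_d$, Proposition \ref{p-supp} shows that $T=0$ when $\dim_LW^l_d=g-c$, and that otherwise the support of $T$ has dimension $\dim_LW^l_d$. This proves (ii).

Finally $\rho(\cD_{m+n})$ consists of the linear forms on $Q$ which vanish on $\varpi^{-1}(\fm^{m+n+1})\supset\fm^{n+1}Q$. So (iii) is clear for $m=0$, and follows from Proposition \ref{p-order} for $m\geq1$. \qed

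\begin{cor}\label{cor-gen}
(i) The map $\rho$ is surjective for all $e,k,l$ if and only if every non-empty $W^r_d$ with $g-d+r>0$ has dimension $g-(r+1)(g-d+r)$.

\noindent
(ii) The equality $\rho(\cD_{m+n})=\cA_n$ holds for all $e,k,l,n$ if and only if the Petri map of every line bundle on $X$ is injective. This is the case for a general $X$.

\noindent
(iii) If $k=0$ or $l=0$, this equality holds on every $X$.

\noindent
(iv) For $k=l=1$, the map $\rho$ fails to be surjective if and only if $X$ is hyperelliptic and $h^0(L)\geq2$.
\end{cor}

\pf (i) Take $l=r$ and $k=g-1-d+r$. The omitted case $k=l=0$ is that of the theta divisor, which has the expected dimension.

(ii) If the Petri map is injective, the entries of $M^{(1)}$ are independent linear forms, and Theorem \ref{th-main} (iii) applies. For the converse we need only consider bundles with $h^0(L)h^1(L)\geq2$. Take $l=h^0(L)-1$ and $k=h^1(L)-1$. Then $m=1$, and the condition on the cone says that the entries of $M^{(1)}$ are independent. The last sentence is Gieseker's theorem \cite{Gi}.

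(iii) Let $l=0$ and $m=a\geq1$. The cone is the union, over $\psi\in\PP H^0(L)$, of the annihilators of $\psi H^0(KL^{-1})$. Each has codimension $b$, so the union has codimension at least $b-a+1=c$, and hence exactly $c$. The case $k=0$ is symmetric.

(iv) By Martens' theorem \cite[IV, \S5]{ACGH}, the components of $W^1_{g-1}$ have dimension $g-3$ if $X$ is hyperelliptic and $g-4$ otherwise. \qed

\begin{cor}\label{cor-hyp}
On a hyperelliptic curve the multiplicative derivatives form a subspace of dimension $\binom{m+k+l}{m}$ of the space $\cA_0$, whose dimension is $\binom{m+k}{m}\binom{m+l}{m}$.
\end{cor}

\pf The dimension of $\cA_0\simeq(Q/\fm Q)^*$ is the number of $m$-minors, on any curve. Applying the hyperelliptic involution to the $q_t$ turns (\ref{u}) into a point of the same form for $(k+l,0)$, with another $e$. This changes neither the set of $P$ with $\rho(P)=0$ nor the set of $P$ with $\rho(P)$ multiplicative. It does not change $m$, the least order of a non-vanishing derivative. Now use Corollary \ref{cor-gen} (iii). \qed

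This count agrees with the description of hyperelliptic Brill-Noether loci by catalecticant matrices \cite{BD}.

\medskip\noindent
{\bf Example 1} In the criterion of Theorem \ref{th-main} (ii) one cannot replace $\cA$ by $\cA_0$. Let $X$ be the normalization of a plane sextic whose only singularity is an ordinary triple point. It is trigonal of genus $7$. Let $H$ be the class of a line and $D=r_1+r_2+r_3$ the divisor over the triple point, so that $K=3H-2D$. Take $L=H-r_1$ and $(k,l)=(2,1)$. Then $m=1$ and $c=\dim\cA_0=6$. The locus $W^1_5$ contains the surface $(H-D)+W_2$ through $L$, so $\rho$ is not surjective. It also contains the curve $\{H-r\}$ through $L$. For general $r$ the Petri kernel of $H-r$ is $H^0(H-2D+2r)$, which is zero since $H\not\sim2D$. So this curve is a component of codimension $6$. Therefore $\cI$ needs six generators, and $\cA_0\subset{\rm Im}\,\rho$.

\section{Prime form}

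In this section $k=l=1$, $L=L_e$ and $a=b=h^0(L)\geq1$, so that $m=a-1$. By Proposition \ref{p-first} (i) we identify $\cA_0$ with $H^0(KL^{-1})\otimes H^0(L)$, the tensor $\phi\otimes\psi$ standing for $E(p,q)\phi(p)\psi(q)$. Derivatives of order less than $a-1$ vanish.

We call $L$ exceptional if $a\geq2$ and the moving parts of $|L|$ and $|KL^{-1}|$ belong to the same line bundle $A$. In that case both spaces of sections are identified with $V=H^0(A)$, and $\cA_0=V\otimes V$.

\begin{theorem}\label{th-prime}
(i) If $L$ is not exceptional, every element of $\cA_0$ is a derivative of order $a-1$.

\noindent
(ii) If $L$ is exceptional, the derivatives of order $a-1$ are exactly the symmetric tensors.

\noindent
(iii) If $X$ is not hyperelliptic, every element of $\cA_0$ is a derivative of order at most $a$.

\noindent
(iv) If $X$ is hyperelliptic and $a\geq2$, then $L$ is exceptional, and a tensor which is not symmetric is not a derivative of any order.
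\end{theorem}

\begin{lemma}\label{l-span}
Let $V_1,V_2$ be spaces of sections of two line bundles on $X$, both of dimension $a\geq2$. For general $r=(r_1,\dots,r_{a-1})$ let $\ell_i(r)\subset V_i$ be the line of sections vanishing at these points. If the lines $\ell_1(r)\otimes\ell_2(r)$ do not span $V_1\otimes V_2$, then the two maps $X\to\PP^{a-1}$ are projectively equivalent.
\end{lemma}

\pf Let $B\neq0$ be a bilinear form which kills all these lines. We use induction on $a$. For $a=2$, it gives a bilinear relation between the homogeneous coordinates of two non-constant maps to $\PP^1$. The relation must have rank two, and the assertion follows.

Let $a\geq3$. For a general point $r$ the restriction of $B$ to $V_1(-r)\times V_2(-r)$ is not zero. This is clear if $B$ has rank at least three. Otherwise its two kernels are non-zero and are not contained in these hyperplanes, so the rank does not drop. By induction the maps given by $V_1(-r)$ and $V_2(-r)$ are equivalent.

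Take general points $r_0,\dots,r_a$. Choose bases $f_i$ of $V_1$ and $f_i'$ of $V_2$ such that $f_i$ and $f'_i$ vanish at $r_j$ for $j\neq0,i$ and take the value $1$ at $r_0$ in some trivialization. The maps $(f_2:\dots:f_a)$ and $(f'_2:\dots:f'_a)$ are equivalent, and they send $r_0,r_2,\dots,r_a$ to the same projective frame. So they are equal. The same holds with the index $2$ omitted in place of $1$. Hence $f_i/f_3=f'_i/f'_3$ for all $i$. \qed

For the next two lemmas let $L$ be exceptional. We regard $M^{(1)}(v)$ and $M^{(2)}(v)$ as bilinear forms on $V$, by means of the bases $\phi_i$ and $\psi_j$. The first is symmetric. If $r$ is not a base point of $L$ or $KL^{-1}$, then $M^{(1)}(\dot r)$ is a non-zero multiple of $(s,s')\mapsto s(r)s'(r)$. For a plane $U=\langle s_1,s_2\rangle\subset V$ put
\begin{align*}
Y_U&=\{v\in\C^g\,|\,U\subset\ker M^{(1)}(v)\},\\
B_U(v)&=M^{(2)}(v)(s_1,s_2)-M^{(2)}(v)(s_2,s_1).
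\end{align*}

\begin{lemma}\label{l-good}
Suppose that $B_U$ is not identically zero on $Y_U$, and that $M^{(1)}$ has rank $a-2$ at some point of $Y_U$. Then there is a multiplicative derivative of order $a$ whose skew symmetric part spans $\bigwedge^2U$.
\end{lemma}

\pf A general $v$ in the linear space $Y_U$ satisfies both $B_U(v)\neq0$ and the rank condition. In a basis of $V$ ending with $s_1,s_2$ we have
\[
M(\epsilon v)=\begin{pmatrix}\epsilon M'+O(\epsilon^2)&O(\epsilon^2)\\O(\epsilon^2)&\epsilon^2M''+O(\epsilon^3)\end{pmatrix},
\]
where $M'$ is invertible and $M''$ is the restriction of $M^{(2)}(v)$ to $U$. The determinant is $O(\epsilon^{a+2})$. A cofactor which retains both of the last two rows, or both of the last two columns, is $O(\epsilon^{a+1})$. The four remaining cofactors are $\epsilon^a\det M'$ times the cofactors of $M''$, up to $O(\epsilon^{a+1})$.

By (\ref{border}), $\partial_v^j\sigma(u)=0$ for $j<a$. Hence $\partial_v^a\sigma(u)$ is multiplicative. It is a non-zero multiple of the tensor in $U\otimes U$ given by the cofactor matrix of $M''$. Its skew symmetric part is not zero, because $M''_{12}-M''_{21}=B_U(v)$. \qed

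\begin{lemma}\label{l-cliff}
If the pencil $U\subset H^0(A)$ has no base point and $\deg A\neq2(a-1)$, then $B_U$ is not identically zero on $Y_U$.
\end{lemma}

\pf Choose $s_2$ so that it does not vanish at any $x_i$ or $y_j$. The function $\pi=s_1/s_2$ has degree $\deg A$. Dividing by $s_2$, we identify $V$ with the space of functions whose poles are bounded by those of $\pi$. The Petri map is then $f\otimes f'\mapsto ff'\omega_0$, with a fixed one form $\omega_0$.

Let $\alpha_i,\beta_j\in V$ be the multiples of $\phi_i,\psi_j$ such that $\alpha_i(x_\mu)=\delta_{i\mu}$ and $\beta_j(y_\mu)=\delta_{j\mu}$. Then
\[
1=\sum\alpha_i=\sum\beta_j,\qquad\pi=\sum\pi(x_i)\alpha_i=\sum\pi(y_j)\beta_j,
\]
and so $\pi\otimes1-1\otimes\pi=\sum(\pi(x_i)-\pi(y_j))\,\alpha_i\otimes\beta_j$. This tensor lies in the kernel of the Petri map. Take a general point $o$ and write $\omega_{x_i,y_j}=\omega_{x_i,o}-\omega_{y_j,o}$. Formula (\ref{M2}) gives $B_U(du)=-\omega_0\Omega$, where
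\[
\Omega=d\pi+\sum_i(\pi(x_i)-\pi)\,\alpha_i\,\omega_{x_i,o}+\sum_j(\pi(y_j)-\pi)\,\beta_j\,\omega_{y_j,o}.
\]

For a meromorphic one form $\omega$ let $\Tr\omega$ be the sum of the residues of $\omega/\pi$ at the poles of $\pi$. We have $\Tr d\pi=-\deg A$. The function $\alpha_i/\pi$ is regular at these poles. So by the residue theorem the $i$-th term of the first sum contributes
\[
{\rm Res}_{x_i}(\alpha_i\omega_{x_i,o})+{\rm Res}_{o}(\alpha_i\omega_{x_i,o})=1-\alpha_i(o).
\]
Thus the first sum contributes $a-1$, and so does the second. We get
\begin{equation}
\Tr\Omega=2(a-1)-\deg A. \label{cliff}
\end{equation}

Suppose that $B_U$ vanishes on $Y_U$. Then it lies in the ideal generated by the linear forms in $UV\omega_0$. So $\Omega=\Omega_0+\pi\Omega_1$, where $\Omega_0,\Omega_1$ are sums of products of elements of $V$ and holomorphic one forms. Now $\Tr\Omega_0=0$, since $\Omega_0/\pi$ is regular at the poles of $\pi$. Also $\Tr(\pi\Omega_1)=0$, since it is the sum of all residues of $\Omega_1$. This contradicts (\ref{cliff}). \qed

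\noindent{\it Proof of Theorem \ref{th-prime}.}
The vectors $\dot r$ span $\C^g$. By (\ref{tang}), $\rho(\cD_{a-1})$ is therefore spanned by the lines $\ell_1(r)\otimes\ell_2(r)$ for $V_1=H^0(KL^{-1})$, $V_2=H^0(L)$. So (i) follows from Lemma \ref{l-span}, the case $a=1$ being trivial.

If $L$ is exceptional, then $\ell_1(r)=\ell_2(r)$. The rational map $r\mapsto\ell_1(r)$ from $X^{a-1}$ to $\PP V$ has finite fibres and is therefore dominant. The squares of general elements span the symmetric tensors, which proves (ii). On a hyperelliptic curve the multiplicative derivatives have dimension $a(a+1)/2$ by Corollary \ref{cor-hyp}. Together with (i) and (ii) this proves (iv).

In (iii) we may assume that $L$ is exceptional. Since $\deg A\leq g-1$ and $X$ is not hyperelliptic, Clifford's theorem gives $\deg A>2(a-1)$. By (ii) it suffices to find planes $U$ satisfying the assumptions of Lemma \ref{l-good} such that the lines $\bigwedge^2U$ span $\bigwedge^2V$. Let $X'\subset\PP^{a-1}$ be the image of $X$ under $|A|$. Either $\deg X'\geq a$, or $X'$ is a rational normal curve.

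\medskip\noindent
Case 1: $\deg X'\geq a$. Take general $s_1,s_2\in V$. Their span $U$ has no base point, so Lemma \ref{l-cliff} applies. By the general position theorem \cite[III, \S1]{ACGH} there are zeros $r_1,\dots,r_a$ of $s_1$ such that the images of any $a-1$ of them are linearly independent. They are not base points of $L$ or $KL^{-1}$. Evaluation at these points maps $V$ onto a hyperplane of $\C^a$, with an equation $\sum\kappa_\mu s(r_\mu)=0$ in which all $\kappa_\mu\neq0$. The form
\[
(s,s')\longmapsto\sum_{\mu=1}^a\frac{\kappa_\mu}{s_2(r_\mu)}\,s(r_\mu)s'(r_\mu)
\]
equals $M^{(1)}(v)$ for a combination $v$ of the $\dot r_\mu$, and its kernel contains $U$. Its rank is at least $a-2$, because it comes from the restriction of a non-degenerate form on $\C^a$ to a hyperplane. So Lemma \ref{l-good} applies to a general plane $U$, which is enough.

\medskip\noindent
Case 2: $X'$ is a rational normal curve. Then $V$ is the space of forms of degree $a-1$ in two sections $\tau_0,\tau_1$ without common zero. The pencil $U_0=\langle\tau_0^{a-1},\tau_1^{a-1}\rangle$ has no base point and satisfies $U_0V=VV$, so $M^{(1)}$ vanishes on $Y_{U_0}$. By Lemma \ref{l-cliff} there is a $v_0$ such that $M^{(1)}(v_0)=0$ and $M^{(2)}(v_0)$ is not symmetric.

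Consider the planes $U=V(-r_1-\cdots-r_{a-2})$. The evaluations at points span $V^*$, so their exterior products span $\bigwedge^{a-2}V^*$. Hence any non-zero skew form on $V$ has a non-zero restriction to $U$ for general $r_\mu$. This shows that the lines $\bigwedge^2U$ for general $r_\mu$ span $\bigwedge^2V$, and also that $B_U(v_0)\neq0$. Both $v_0$ and $\sum\dot r_\mu$ belong to $Y_U$, and $M^{(1)}(\sum\dot r_\mu)$ has rank $a-2$. So Lemma \ref{l-good} applies to these planes. \qed

\noindent
{\bf Remark 2} For other pairs $k,l\geq1$ on special curves, Theorem \ref{th-main} expresses the answer through the ideal $\cI$. We do not have a closed formula for the least sufficient order in that generality.

\section{Addition formulae}

Let $w_1<\cdots<w_g$ be the gaps at $\infty$ and $z$ a local coordinate there. We now take a basis with $du_{w_i}=z^{w_i-1}(1+O(z))dz$, and give $u_{w_i}$, $v_{w_i}$ and $\partial_{u_{w_i}}$ the weight $w_i$. The Schur function $s_\nu(t)$ is normalized as in \cite{NY}: with $[z]=(z,z^2/2,\dots)$, the value $s_\nu(\sum[z_s])$ is the Schur polynomial $S_\nu(z_1,z_2,\dots)$.

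We use the following theorem of Nakayashiki \cite{N2}, written in Frobenius notation. If the sections of $KL_u^{-1}$ and of $L_u$ have the vanishing orders $\alpha_1<\cdots<\alpha_m$ and $\beta_1<\cdots<\beta_m$ at $\infty$, and
\begin{equation}
\nu=(\alpha_m,\dots,\alpha_1\,|\,\beta_m,\dots,\beta_1), \label{nu}
\end{equation}
then $s_\nu$ depends only on the variables $t_{w_i}$, and
\begin{equation}
\sigma(u+v)=C_u\,s_\nu(v)+\hbox{terms of higher weight},\qquad C_u\neq0. \label{nak}
\end{equation}

Suppose that $h^0(L)\geq l$. Replace $\phi_i,\psi_j$ by bases with vanishing orders $\alpha_1<\cdots<\alpha_b$ and $\beta_1<\cdots<\beta_a$ at $\infty$. Define $\nu$ by (\ref{nu}) from the first $m$ of each.

\begin{theorem}\label{th-weight}
There is a constant $c_1\neq0$ such that, for every $P$ whose monomials have weight at most $|\nu|$,
\[
\rho(P)=c_1\langle P,s_\nu\rangle\,\cE(p;q)\det\bigl(\phi_{m+s}(p_t)\bigr)_{1\leq s,t\leq k}\det\bigl(\psi_{m+s}(q_t)\bigr)_{1\leq s,t\leq l}.
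\]
\end{theorem}

\pf We may take the points general. By Proposition \ref{p-first} (iii) and Riemann's singularity theorem, $L_u=L(\sum p_s-\sum q_t)$ has $m$ independent sections. They are those of $L(-\sum q_t)$. This space meets the span of $\psi_{m+1},\dots,\psi_a$ only in zero, so its vanishing orders at $\infty$ are $\beta_1,\dots,\beta_m$. The same argument applies to $KL_u^{-1}$. By (\ref{nak}), $\rho(P)=C_u\langle P,s_\nu\rangle$.

To find $C_u$, take the coefficient of $\prod_{i=1}^mv_{\alpha_i+\beta_i+1}$ in (\ref{cone}). This monomial has weight $|\nu|$. The entry $M^{(1)}_{ij}$ is a non-zero multiple of $v_{\alpha_i+\beta_j+1}$ plus terms of higher weight. So only the minor on the first $m$ rows and columns contributes, through its part of least weight. In that part $v_{\alpha_m+\beta_m+1}$ occurs only in the position $(m,m)$, and induction on $m$ shows that the monomial has a non-zero coefficient. The factor complementary to this minor is, up to sign, the product of the two determinants in the theorem. \qed

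For a monomial $P$ of weight $|\nu|$, the number $\langle P,s_\nu\rangle$ is a value of the character $\chi^\nu$ of the symmetric group \cite[I.7]{Mac}. For $\partial_{u_1}^{|\nu|}$ it is the number of standard tableaux of shape $\nu$, and for $\prod_i\partial_{u_{\alpha_i+\beta_i+1}}$ it is $\pm1$. These two operators extend the two kinds of derivatives in \cite{NY}.

Finally let $X$ be an $(n,s)$ curve and $e=0$. We recall what we need from \cite{N1} and \cite[\S4, \S5]{NY}. The partition $\lambda=(w_g-g+1,\dots,w_2-1,w_1)$ is self-conjugate, and $\sigma$ is normalized so that its part of least weight is $s_\lambda$. The monomials $\varphi_1=1,\varphi_2=x,\dots$ form a basis of the affine ring, and $\varphi_i=z^{\lambda_i-i-g+1}(1+O(z))$. The prime functions $\tE(p,q)$ and $\tE(\infty,p)$ transform like $\sigma(p-q)$ and $\sigma(p)$, and $\chi_\gamma(u)=\pm\exp(\eta(\gamma)\cdot(u+\gamma/2))$. Their divisors in $p$ are $q+(g-1)\infty$ and $g\infty$. Their leading terms are $(z(p)z(q))^{g-1}(z(p)-z(q))$ and $z(p)^g$. Put
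\[
F_k(p)=\frac{\prod_s\tE(\infty,p_s)^k}{\prod_{s<t}\tE(p_s,p_t)}\det\bigl(\varphi_s(p_t)\bigr)_{1\leq s,t\leq k}.
\]

\begin{cor}\label{cor-add}
Suppose that $k=0$ or $\lambda_k\geq l$. Let $\nu$ be obtained from $\lambda$ by deleting the first $k$ rows and the first $l$ columns. For every $P$ whose monomials have weight at most $|\nu|$,
\begin{multline*}
(P(\partial)\sigma)\Bigl(\sum_{s=1}^kp_s-\sum_{t=1}^lq_t\Bigr)\\
=(-1)^{\lambda_1+\cdots+\lambda_l-kl}\langle P,s_\nu\rangle\,F_k(p)F_l(q)\prod_{s,t}\frac{\tE(p_s,q_t)}{\tE(\infty,p_s)\tE(\infty,q_t)}.
\end{multline*}
\end{cor}

\pf Here $KL^{-1}$ and $L$ are given by the divisors $(g-1+k-l)\infty$ and $(g-1-k+l)\infty$. Their vanishing orders are the non-negative numbers among $\lambda_i-i+k-l$ and $\lambda_i-i-k+l$. So the hypothesis means $h^0(L)\geq l$, and $\nu$ is the partition of Theorem \ref{th-weight}. The sections with the highest orders are $\varphi_1,\dots,\varphi_k$ and $\varphi_1,\dots,\varphi_l$.

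Let $\Pi$ be the product following $\langle P,s_\nu\rangle$ in the statement. The exponents of the prime functions containing a given point add up to one, and multiplying their factors of automorphy gives $\chi_\gamma(u)$. The prime functions contribute the order $g-1+k-l$ along $p_s=\infty$ and $g-1-k+l$ along $q_t=\infty$. Thus $\Pi$ has the same multipliers and the same divisor as the product in Theorem \ref{th-weight}, and the two are proportional.

It remains to compare leading terms for $P(\partial)=\partial_{u_1}^{|\nu|}$. Put $z_s=z(p_s)$ and $z'_t=z(q_t)$. The leading term of $F_k(p)$ is $S_{(\lambda_1,\dots,\lambda_k)}(z)$, so that of $\Pi$ is
\begin{equation}
S_{(\lambda_1-l,\dots,\lambda_k-l)}(z)\,S_{(\lambda_1-k,\dots,\lambda_l-k)}(z')\prod_{s,t}(z_s-z'_t). \label{lead}
\end{equation}
On the other side $\partial_{t_1}$ removes one box from a diagram, and $s_\mu(\sum[z_s]-\sum[z'_t])=0$ if $\mu_{k+1}>l$. So only the complement $\mu$ of $\nu$ in $\lambda$ survives in $\partial_{t_1}^{|\nu|}s_\lambda$, with the coefficient $\langle P,s_\nu\rangle$. By the factorization formula of Berele and Regev \cite{BR} (see \cite[I.3, Example 23]{Mac}), $s_\mu(\sum[z_s]-\sum[z'_t])$ is (\ref{lead}) with $z'$ replaced by $-z'$ in the second factor. This gives the sign. \qed

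The case $l=0$ contains the formulae of \cite{NY} on $W_k$, and the case $k=l=1$ contains their expression of the prime function. Substituting these cases into the general one gives an addition formula for $\sum p_s-\sum q_t$ which involves only derivatives of $\sigma$ and the $\varphi_i$.

An $(n,s)$ curve with $3\leq n<s$ is not hyperelliptic, so Theorem \ref{th-prime} with $e=0$ gives the following.

\begin{cor}\label{cor-inv}
Let $X$ be an $(n,s)$ curve with $3\leq n<s$, and let $a$ be the number of non-gaps less than $g$. For every non-zero $a\times a$ matrix $(\kappa_{ij})$ there is a $P$ such that
\[
(P(\partial)\sigma)(p-q)=\tE(p,q)\sum_{i,j=1}^a\kappa_{ij}\,\varphi_i(p)\varphi_j(q).
\]
The least degree of such a $P$ is $a-1$ if $(\kappa_{ij})$ is symmetric, and $a$ otherwise.
\end{cor}

\noindent
{\bf Example 2} For the $(3,5)$ curve the gaps are $1,2,4,7$, and $\lambda=(4,2,1,1)$, $a=2$. With the one forms of \cite{NY}, the matrix $M^{(1)}$ involves only $v_1,v_4,v_7$. Hence $\partial_{u_2}\sigma(p-q)=0$, and $\partial_{u_2}^2\sigma(p-q)$ is multiplicative. Since $\sigma$ is even and $\tE$ is skew symmetric, it is a multiple of $\tE(p,q)(x(p)-x(q))$. We have
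\[
\partial_{t_2}^2s_\lambda=-s_{(4)}-2s_{(2,2)}-s_{(1,1,1,1)},
\]
whose value at $[z]-[z']$ is $(z-z')(z'^3-z^3)$. So the multiple is $1$. Corollary \ref{cor-add} gives $\partial_{u_1}\sigma(p-q)=-\tE(p,q)$, and (\ref{i4}) follows.

\begin{thebibliography}{99}
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\it Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem{AN} T. Ayano and A. Nakayashiki, On addition formulae for sigma functions of telescopic curves, SIGMA 9 (2013), 046.
\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.
\bibitem{BV} W. Bruns and U. Vetter, {\it Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.
\bibitem{BD} N. Budur and A.-K. Doan, Hyperelliptic Brill-Noether loci, arXiv:2608.21301.
\bibitem{F1} J. Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.
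\bibitem{F2} J. Fay, On the even-order vanishing of Jacobian theta functions, Duke Math. J. 51 (1984), 109--132.
\bibitem{GMO} J. Gibbons, S. Matsutani and Y. \^Onishi, Relationship between the prime form and the sigma function for some cyclic $(r,s)$ curves, arXiv:1204.3747.
\bibitem{Gi} D. Gieseker, Stable curves and special divisors: Petri's conjecture, Invent. Math. 66 (1982), 251--275.
\bibitem{H} G. Hesketh, Frobenius-Stickelberger-type determinant identities for $(n,s)$ curves with one unrestricted Abelian argument, arXiv:2611.40921.
\bibitem{HE} M. Hochster and J. A. Eagon, Cohen-Macaulay rings, invariant theory, and the generic perfection of determinantal loci, Amer. J. Math. 93 (1971), 1020--1058.
\bibitem{Ke} G. Kempf, On the geometry of a theorem of Riemann, Ann. of Math. 98 (1973), 178--185.
\bibitem{Ku} K. Kurano, The first syzygies of determinantal ideals, J. Algebra 124 (1989), 414--436.
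\bibitem{La} A. Lascoux, Syzygies des vari\'et\'es d\'eterminantales, Adv. Math. 30 (1978), 202--237.
\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MP} S. Matsutani and E. Previato, Jacobi inversion on strata of the Jacobian of the $C_{rs}$ curve $y^r=f(x)$, II, arXiv:1006.1090.
\bibitem{N1} A. Nakayashiki, On algebraic expressions of sigma functions for $(n,s)$ curves, Asian J. Math. 14 (2010), 175--212.
\bibitem{N2} A. Nakayashiki, Tau function approach to theta functions, Int. Math. Res. Not. (2016), arXiv:1504.01186.
\bibitem{NY} A. Nakayashiki and K. Yori, Derivatives of Schur, tau and sigma functions on Abel-Jacobi images, in {\it Symmetries, Integrable Systems and Representations}, Springer, 2013, arXiv:1205.6897.
\bibitem{O} Y. \^Onishi, Determinant expressions for hyperelliptic functions, Proc. Edinb. Math. Soc. 48 (2005), 705--742.
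\bibitem{PP} G. Pareschi and M. Popa, Generic vanishing and minimal cohomology classes on abelian varieties, Math. Ann. 340 (2008), 209--222.
\bibitem{Po} A. Polishchuk, $A_\infty$-structures, Brill-Noether loci and the Fourier-Mukai transform, Compos. Math. 140 (2004), 459--481.
\end{thebibliography}

\end{document}
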